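\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm,hyperref}
\newcommand{\ip}[2]{\left\langle {#1}, {#2} \right\rangle}
\newcommand{\abs}[1]{\left\vert {#1}\right\vert}
\newcommand{\norm}[1]{\left\Vert {#1}\right\Vert}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Apup}{{A_p^{\uparrow}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\supp}{supp}

\title[An $A_2$ Theorem along Positive Semigroups]{An $A_2$ Theorem for One-Sided Calder\'on-Zygmund Operators along Positive Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the sharp one-sided $A_p$ theorem for a one-sided Calder\'on-Zygmund operator (CZO) coupled with an arbitrary sub-Markov semigroup. The main step is a bilinear form of sparse domination which holds for every positive semigroup, with a constant depending only on the CZO. No metric, doubling condition, heat kernel bound, symmetry, analyticity or filtration is assumed. The proof replaces cubes by paths, and the recursion over cubes by an induction on the state space. As consequences, we obtain weighted bounds with universal constants for the $H^\infty$ calculus of non-symmetric Markov generators, and we show that a bounded positive semigroup has a bounded $H^\infty$ calculus whenever it and its adjoint satisfy the maximal ergodic inequality.
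\end{abstract}

\maketitle

\section{Introduction}
One-sided singular integrals are the part of Calder\'on-Zygmund theory that respects the direction of time. Since the output at time $t$ depends only on the earlier input, their weights need only compare the past with the future. This was found by Sawyer \cite{Saw} for the maximal function, and by Aimar, Forzani, and Mart\'in-Reyes \cite{AFM} for singular integrals. In the evolution problems which motivate the subject (see \cite{CK}), the input is also carried along by a semigroup $(P_r)$, acting on functions on a measure space $X$. This leads to the operators
\begin{equation}\label{e:TP}
T^Pf(t)=\int_{-\infty}^t K(t,s)\,P_{t-s}f(s)\,ds,\qquad f:\R\times X\to\mathbb C,
\end{equation}
where $K$ is the kernel of an upward-mapping Calder\'on-Zygmund operator (CZO) $T$ on the line. If $X$ is a point and $P_r=I$, then $T^P=T$. If $K$ is a convolution kernel and $P_r=e^{-rA}$, then \eqref{e:TP} includes the ergodic singular integrals, the holomorphic functions of $A$, and the imaginary powers of $\partial_t+A$.

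The first of these cases is now understood. Chen--Han--Lacey \cite{CHL} conjectured a one-sided version of Hyt\"onen's $A_2$ theorem \cite{Hyt}, namely
\[ \norm{Tf}_{L^2(w)}\le C[w]_{A_2^\uparrow}\norm{f}_{L^2(w)}. \]
Green--Petrov--Wick \cite{GPW} proved it up to a logarithm. Lerner \cite{Ler} and, independently, Wu--Xie \cite{WX} removed the logarithm.

For a general semigroup, the usual tools are missing. Sparse domination needs either cubes and off-diagonal estimates \cite{Ler13,BFP} or a filtration \cite{Lac}. Domelevo--Kriegler--Petermichl \cite{DKP} proved a linear $A_2$ bound for the $H^\infty$ calculus without any geometry, but for self-adjoint semigroups and $p=2$. In the non-symmetric case, the function moves forward and the dual function moves backward, so the two share no filtration. Transference \cite{Cal,CW} does not apply directly, because a good weight on $X$ need not be a good weight along each trajectory. Nor is $K(t,s)P_{t-s}$ an operator-valued Calder\'on-Zygmund kernel, since $P_r$ need not be continuous in norm.

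Our main result is that the sharp theorem nevertheless holds in full generality. Put $S_rf(t)=P_rf(t-r)$, write a prime for the adjoint, and define the averages over the past and over the future
\[ L_h=\frac1h\int_h^{2h}S_r\,dr,\qquad L_h'=\frac1h\int_h^{2h}S_r'\,dr. \]
For a weight $w$ on $\R\times X$ and $1<p<\infty$, set
\begin{equation}\label{e:Ap}
[w]_{\Apup(P)}=\sup_{h>0}\norm{(L_h'w)\,(L_hw^{1-p'})^{p-1}}_{L^\infty(\R\times X)}.
\end{equation}
Let $T^P_*$ be the maximal truncation of \eqref{e:TP}, and let $M^Pf=\sup_h\frac1h\int_0^hS_r|f|\,dr$. The remaining terms are defined in Section \ref{s:prelim}.

\begin{theorem}\label{thm:A2}
Let $T$ be an upward-mapping CZO and $1<p<\infty$. There is a constant $C=C(T,p)$ such that for every sub-Markov semigroup $P$, every weight $w$, and every test function $f$,
\[ \norm{T_*^Pf}_{L^p(w)}+\norm{M^Pf}_{L^p(w)}\le C\bigl(1+[w]_{\Apup(P)}\bigr)^{\max\{1,\frac1{p-1}\}}\norm{f}_{L^p(w)}. \]
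\end{theorem}

When $X$ is a point and $P_r=I$, this is the theorem of \cite{Ler,WX}, of which we obtain a new proof. Already in that case the exponent is optimal \cite[Theorem 1.1]{Ler}.

The main step in proving Theorem \ref{thm:A2} is an estimate which involves no weight and no contractivity.

\begin{theorem}\label{thm:sparse}
Let $T$ be an upward-mapping CZO. There is a constant $C=C(T)$ such that for every positive semigroup $P$ and all test functions $f,g$,
\begin{equation}\label{e:sparse}
\int_{\R\times X}\bigl(T_*^Pf+M^Pf\bigr)\,|g|\le C\int_{\R\times X}\sup_{h>0}\,(L_h|f|)\,(L_h'|g|).
\end{equation}
\end{theorem}

Both averages on the right are taken at the same scale. The right-hand side is therefore the analogue of $\int\sup_{Q\ni x}\langle|f|\rangle_Q\langle|g|\rangle_Q\,dx$, which is one way of writing a sparse form. On the line, with the two adjacent halves of an interval as averaging sets, this formulation is due to Lerner \cite[Theorem 1.2]{Ler}. His proof is the closest predecessor of ours. To our knowledge, \eqref{e:sparse} is the first sparse bound which requires neither a geometry nor a filtration.

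Functions of the generator are obtained from data which do not depend on time. Let $\Sigma_\theta=\{z\neq 0:|\arg z|<\theta\}$, and let $H_0^\infty(\Sigma_\theta)$ consist of the bounded holomorphic functions on $\Sigma_\theta$ with power decay at $0$ and $\infty$. On functions of $x\in X$ alone, $L_h$ acts as $\frac1h\int_h^{2h}P_r\,dr$.

\begin{corollary}\label{c:calc}
Let $P_r=e^{-rA}$ be a bounded positive semigroup on $L^q(X)$, let $\frac\pi2<\theta<\pi$, and let $m\in H^\infty_0(\Sigma_\theta)$. For test functions $f,g$ on $X$,
\begin{equation}\label{e:calc}
\int_X|m(A)f|\,|g|\le C_\theta\norm{m}_\infty\int_X\sup_{h>0}\,(L_h|f|)\,(L_h'|g|).
\end{equation}
In particular, $A$ has a bounded $H^\infty(\Sigma_\theta)$ calculus if the maximal ergodic operators of $P$ and $P'$ are bounded on $L^q$ and $L^{q'}$. If $P$ is sub-Markov, then for $1<p<\infty$ and every weight $w$ on $X$,
\[ \norm{m(A)f}_{L^p(w)}\le C_{\theta,p}\norm{m}_\infty\bigl(1+[w]_{\Apup(P)}\bigr)^{\max\{1,\frac1{p-1}\}}\norm{f}_{L^p(w)}. \]
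\end{corollary}

The last estimate applies, with one and the same constant, to diffusions with divergence-free drift, kinetic equations, L\'evy processes, and doubly stochastic walks on directed graphs. The criterion before it gives a sufficient condition in the setting of \cite[Problem 4]{Fac}, which asks whether positivity alone implies a bounded calculus.

We prove Theorem \ref{thm:sparse} for a finite state space $V$ and discrete time. There, the bilinear form is a sum $\Lambda(V)$ over the paths which lead from $f$ to $g$. We find one nonempty set $E$ and one scale $h$ such that
\begin{equation}\label{e:idea}
|\Lambda(V)-\Lambda(V\setminus E)|\lesssim\sum_{x\in E}L_h|f|(x)\,L_h'|g|(x).
\end{equation}
Deleting $E$ leaves a problem of the same kind with smaller averages, so the theorem follows by induction. To prove \eqref{e:idea}, we use the filling scheme of Chacon--Ornstein \cite{CO} in place of the Calder\'on-Zygmund decomposition. This reduces matters to testing $T$ on bounded functions along a single path. Theorem \ref{thm:A2} then follows from a Carleson embedding theorem with a time lag, which is proved in Section \ref{s:carleson}.

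We do not claim that \eqref{e:Ap} is necessary for a given $T$ and $P$. Our results also do not cover operators with spatial derivatives, such as Riesz transforms. They do show that the one-sided $A_2$ theorem is a statement about time alone, and that it is unaffected by the structure of the space in which the evolution takes place.

\section{Preliminaries}\label{s:prelim}

\begin{definition}\label{d:cz}
A bounded operator $T$ on $L^2(\R)$ is an upward-mapping CZO if $Tf(t)=\int K(t,s)f(s)\,ds$ for compactly supported $f$ and almost every $t\notin\supp f$, where
\begin{itemize}
\item[1.] $K(t,s)=0$ if $t<s$,
\item[2.] $|K(t,s)|\le C/|t-s|$,
\item[3.] for $|u|\le\frac12|t-s|$,
\[ |K(t+u,s)-K(t,s)|+|K(t,s+u)-K(t,s)|\le \frac{C}{|t-s|}\,\omega\Bigl(\frac{|u|}{|t-s|}\Bigr). \]
\end{itemize}
Here $\omega$ is nondecreasing and subadditive on $[0,1]$, $\omega(0)=0$, and $\int_0^1\omega(u)\frac{du}u<\infty$.
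\end{definition}

Increasing $\omega$, we assume $\omega(u)\ge u$. Implicit constants depend only on $C$, $\omega$, the norm of $T$, and $p$. They are unchanged by a dilation of time. We write $M$ for the Hardy--Littlewood maximal operator on $\R$ or $\mathbb Z$.

\begin{definition}\label{d:P}
Let $X$ be a $\sigma$-finite, countably generated measure space and let $1<q<\infty$. A positive semigroup is a strongly continuous semigroup $(P_r)_{r\ge0}$ of positivity preserving operators on $L^q(X)$. It is sub-Markov if each $P_r$ is also a contraction in the $L^1$ and $L^\infty$ norms.
\end{definition}

Positive operators extend to all nonnegative measurable functions by monotone convergence. If $P$ is sub-Markov, then $P$ and $P'$ are strongly continuous on $L^1$, by Scheff\'e's lemma.

Put $Z=\R\times X$. A test function on $X$ is bounded and supported in a set $X_0$ of finite measure. A test function on $Z$ is bounded and supported in $I\times X_0$, with $I$ a bounded interval. A weight is a measurable function with values in $[0,\infty)$, and $0\cdot\infty=0$ in \eqref{e:Ap}. Thus weights may vanish. The maximal truncation is
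\[ T^P_*f(t)=\sup_{\ep>0}\abs{\int_{-\infty}^{t-\ep}K(t,s)P_{t-s}f(s)\,ds}. \]
Suprema over positive parameters are taken over the rationals.

Let us illustrate \eqref{e:Ap}.
\begin{itemize}
\item If $X$ is a point and $P_r=I$, then $[w]_{\Apup(P)}\le2^p[w]_{\Apup}$, where the latter is Sawyer's characteristic, formed with the two halves of an interval.
\item For the heat semigroup on $\R^d$ and weights independent of time, summing over annuli gives $[w]_{\Apup(P)}\le C_{d,p}[w]_{A_p}$. Here it matters that $L_h$ omits the times near $0$. Such a time lag is familiar from parabolic weights \cite{KS}.
\item For $A=-\Delta+\partial_1$, the non-doubling weights $w=e^{-\beta x_1}$ with $0\le\beta\le1$ satisfy $[w]_{A_2^\uparrow(P)}\le1$.
\item The characteristic of \cite{DKP} uses $P_h$ in place of $L_h$, and in general we do not compare the two. For a subordinated Poisson semigroup $P_r\le2P_h$ when $h\le r\le 2h$, so ours is then at most $2^p$ times that one.
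\end{itemize}

We treat $T_*^P$ and $M^P$ together by means of the following testing condition.

\begin{definition}\label{d:adm}
A family of kernels $\{K_\ep\}_{\ep>0}$ is admissible if $K_\ep(t,s)=0$ for $t-s\le\ep$, conditions 2 and 3 hold uniformly in $\ep$, and
\begin{equation}\label{e:test}
\abs{\iint_{t-s>\max\{a(s),b(t)\}}K_{e(t)}(t,s)\,\phi(s)\psi(t)\,ds\,dt}\lesssim|I|
\end{equation}
for all bounded intervals $I$, all $|\phi|,|\psi|\le\chi_I$, and all simple functions $a,b,e:I\to(0,\infty)$.
\end{definition}

The exact form of the truncation in \eqref{e:test} is immaterial. Indeed, if $D\subset I\times I$ is the set where $t-s$ is within a factor $2$ of $a(s)$ or of $b(t)$, then
\begin{equation}\label{e:annulus}
\iint_D\frac{ds\,dt}{t-s}\lesssim|I|.
\end{equation}
Let $\varphi(r)=\min\{1,(r-1)_+\}$. Fix a Lipschitz function $\varphi_0$ with $\chi_{[2,4]}\le\varphi_0\le\chi_{[1,8]}$.

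\begin{lemma}\label{l:test}
The families $K(t,s)\,\varphi(\frac{t-s}\ep)$ and $\frac1\ep\varphi_0(\frac{t-s}\ep)$ are admissible.
\end{lemma}

The proof is postponed to Section \ref{ss:test}.

\section{Domination theorem: setup and the easy parts}\label{s:setup}

We will prove \eqref{e:sparse} with the narrower averages
\[ N_h=\frac1h\int_{4h/3}^{5h/3}S_r\,dr\le L_h. \]
Let $\mathcal H$ be a geometric progression, infinite in both directions, with ratio $\frac{19}{17}$. The intervals $[\frac{17}6h,\frac{19}6h)$, $h\in\mathcal H$, partition $(0,\infty)$. Our main technical estimate is the following.

\begin{theorem}\label{thm:tech}
Let $\{K_\ep\}$ be admissible and let $P$ be a positive semigroup. Put $\mathcal T_\ep f(t)=\int K_\ep(t,s)P_{t-s}f(s)\,ds$. Then for test functions $f,g$,
\[ \int_Z\sup_{\ep>0}|\mathcal T_\ep f|\,|g|\lesssim\int_Z\sup_{h\in\mathcal H}(N_h|f|)(N_h'|g|). \]
\end{theorem}

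Applied to $|f|$ and the second family in Lemma \ref{l:test}, this controls $\sup_hL_h|f|$. That function dominates $M^Pf$, because $\frac1h\int_0^hS_r\,dr=\sum_{k\ge1}2^{-k}L_{2^{-k}h}$. It also dominates, up to a constant, the difference between the sharp and the smooth truncations of $T^P$. Hence Theorem \ref{thm:tech} gives
\begin{equation}\label{e:sparseN}
\int_Z\bigl(T_*^Pf+M^Pf\bigr)|g|\lesssim\int_Z\sup_{h\in\mathcal H}(N_h|f|)(N_h'|g|),
\end{equation}
and Theorem \ref{thm:sparse} follows. In this section and the next, we prove the discrete version of Theorem \ref{thm:tech}.

\subsection{Networks}
A network is a finite set $V$ with a time function $t:V\to\mathbb Z$ and a matrix $S(x,y)\ge0$ which vanishes unless $t(x)=t(y)+1$. In particular, $S$ is nilpotent. We use the counting measure on $V$, so that $S'$ is the transpose. A path is a sequence $\gamma=(x_0,\dots,x_r)$, $r\geq 0$, with
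\[ W(\gamma)=\prod_{l<r}S(x_{l+1},x_l)>0. \]
Its length is $|\gamma|=r$, and it visits no vertex twice. On a network we put
\[ N_h=\frac1h\sum_{4h/3\le r\le5h/3}S^r,\qquad \kappa_\ep(n,k)=\int_n^{n+1}\int_k^{k+1}K_\ep(t,s)\,ds\,dt. \]

Fix a function $f$ and finitely many functions $g_\ep$ on $V$, with indices $\ep\ge1000$, and let $g=\sum_\ep|g_\ep|$. For $D\subset V$, define
\[ \Lambda(D)=\sum_\ep\sum_{\gamma\subset D}f(x_0)\,W(\gamma)\,g_\ep(x_r)\,\kappa_\ep\bigl(t(x_r),t(x_0)\bigr). \]
Let $c_r=\ip{S^r|f|}{g}$ be the total mass of the paths of length $r$. We assume that there are no short paths:
\begin{equation}\label{e:short}
c_r=0\qquad\text{for }r<1000.
\end{equation}

\begin{proposition}\label{p:net}
Under \eqref{e:short},
\[ |\Lambda(V)|\lesssim\sum_{x\in V}\sup_{h\in\mathcal H}N_h|f|(x)\,N_h'g(x). \]
\end{proposition}

It suffices to remove one nonempty set of vertices.

\begin{proposition}\label{p:step}
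Assume \eqref{e:short}, and assume that $V\neq\varnothing$ and every vertex lies on a path from $\supp f$ to $\supp g$. Then there exist $h\in\mathcal H$ and a nonempty set $E\subset V$ such that
\[ |\Lambda(V)-\Lambda(V\setminus E)|\le C_0\sum_{x\in E}N_h|f|(x)\,N_h'g(x). \]
The constant $C_0$ depends only on the admissibility constants.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:net}]
We prove the estimate with constant $C_0$ by induction on $\#V$. Vertices on no path from $\supp f$ to $\supp g$ can be deleted without changing either side. If nothing remains, both sides vanish. Otherwise, take $E$ from Proposition \ref{p:step}. Restricting $S$, $f$ and $g_\ep$ to $V\setminus E$ preserves \eqref{e:short} and can only decrease $N_h|f|$ and $N_h'g$. Apply the induction hypothesis to $\Lambda(V\setminus E)$, and add the two estimates.
\end{proof}

We now begin the proof of Proposition \ref{p:step}.

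\subsection{Choice of the scale}
Let $c(h)$ be the sum of $c_r$ over $\frac{17}6h\le r<\frac{19}6h$. It is nonzero for finitely many $h\in\mathcal H$. Fix $h\in\mathcal H$ maximizing $c(h)/\sqrt h$, and put $\Theta=c(h)/h>0$. By \eqref{e:short}, $h>300$. Since $c(\tilde h)\le(\tilde h/h)^{1/2}c(h)$ for all $\tilde h\in\mathcal H$, summing two geometric series gives
\begin{equation}\label{e:scale}
\sum_rc_r\min\Bigl\{\frac1h,\frac1r\Bigr\}\lesssim\Theta.
\end{equation}
Set $\rho=e^{-1/h}$ and
\[ F=\frac1h\sum_{r\ge0}(\rho S)^r|f|,\qquad G=\frac1h\sum_{r\ge0}(\rho S')^rg,\qquad \nu=FG,\qquad \nu_0=(N_h|f|)(N_h'g). \]
The functions $F$ and $G$ are strictly positive, $\rho SF\le F$, and $\rho S'G\le G$. We regard $\nu$ and $\nu_0$ as measures on $V$. By \eqref{e:scale},
\begin{equation}\label{e:mass}
\ip{|f|}{G}=\ip{F}{g}=\frac1h\sum_r\rho^rc_r\lesssim\Theta,\qquad \nu(V)=\frac1{h^2}\sum_r(r+1)\rho^rc_r\lesssim\Theta.
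\end{equation}
An integer $r$ with $|r-3h|\le h/6$ is a sum of two integers from $[\frac43h,\frac53h]$ in at least $h/6-1\ge h/7$ ways. Therefore
\begin{equation}\label{e:nu0}
\nu_0(V)=\ip{N_h^2|f|}{g}\ge\Theta/7,\qquad\text{while}\qquad \nu_0\le e^4\nu.
\end{equation}

\subsection{The filling scheme}\label{ss:fill}
Let $\lambda$ be a large absolute constant. We let the mass $|f|$ travel by $\rho S$, and we let each vertex absorb what arrives until it holds $\lambda F$. Precisely, put $z_0=|f|$ and
\[ d_i=\min\Bigl\{z_i,\ \lambda F-\sum_{l<i}d_l\Bigr\},\qquad z_{i+1}=\rho S(z_i-d_i). \]
The process stops after finitely many steps. With $d=\sum_id_i$ and $u=\sum_i(z_i-d_i)\ge0$, we have
\begin{equation}\label{e:fill}
|f|=d+u-\rho Su,\qquad 0\le d\le\lambda F,\qquad d=\lambda F\ \text{ on }\{u>0\}.
\end{equation}
Pairing with $G$ and using $\rho S'G\le G$ gives
\[ \lambda\,\nu(\{u>0\})\le\ip dG\le\ip{|f|}G\lesssim\Theta. \]

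Run the same scheme backward, starting from $g$, with the operator $\rho S'$ and the capacity $\lambda G$. Call the resulting functions $z_j'$, $d_j'$ and $u'$. We define
\[ E=\{u=0\}\cap\{u'=0\}. \]
By \eqref{e:nu0}, we can fix $\lambda$ so that $\nu_0(E)\ge\Theta/14$. In particular, $E$ is nonempty, and Proposition \ref{p:step} is reduced to
\begin{equation}\label{e:goal}
|\Lambda(V)-\Lambda(V\setminus E)|\lesssim\Theta.
\end{equation}

Applying powers of $\rho S$ to \eqref{e:fill} and telescoping, we get $\sum_{l<n}(\rho S)^l|f|\le n\lambda F+u$. The same holds backward. Thus, for all $n\ge1$,
\begin{equation}\label{e:hopf}
\sum_{l<n}(\rho S)^l|f|\le n\lambda F\quad\text{and}\quad\sum_{l<n}(\rho S')^lg\le n\lambda G\qquad\text{on }E.
\end{equation}

\subsection{Long paths}\label{ss:long}
The left side of \eqref{e:goal} is the sum over those paths which meet $E$. Multiply the term of each path of length $r$ by $\rho^r$. Since $|\kappa_\ep(n,k)|\lesssim1/(n-k)$, the error is at most a constant times $\sum_rc_r(1-\rho^r)/r$, which is $O(\Theta)$ by \eqref{e:scale}. Write $W_\rho(\gamma)=\rho^{|\gamma|}W(\gamma)$. It remains to estimate
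\[ \Sigma_{\mathrm{hard}}=\sum_\ep\sum_{\gamma\cap E\ne\varnothing}f(x_0)\,W_\rho(\gamma)\,g_\ep(x_r)\,\kappa_\ep\bigl(t(x_r),t(x_0)\bigr). \]

\section{Hard part: the paths which meet $E$}\label{s:hard}

\subsection{Moving the endpoints}\label{ss:move}
We move each endpoint of a path to the place where its mass is absorbed. Let $\pi_i=d_i/z_i$ and $\pi_j'=d_j'/z_j'$, with $0/0=1$. These functions take values in $[0,1]$, and all of them equal $1$ on $E$. For $\gamma=(x_0,\dots,x_r)$ and $0\le i,j\le r$, put
\[ \alpha_i(\gamma)=\pi_i(x_i)\prod_{l<i}\bigl(1-\pi_l(x_l)\bigr),\qquad \alpha_j'(\gamma)=\pi_j'(x_{r-j})\prod_{l<j}\bigl(1-\pi_l'(x_{r-l})\bigr). \]
Suppose that $\gamma$ first visits $E$ at $x_\tau$ and last visits $E$ at $x_{r-\tau'}$, so that $\tau+\tau'\le r$. Then
\begin{equation}\label{e:alpha}
\sum_i\alpha_i(\gamma)=\sum_j\alpha'_j(\gamma)=1,\qquad \alpha_i(\gamma)=0\ \text{ for }i>\tau,\qquad\alpha_j'(\gamma)=0\ \text{ for }j>\tau'.
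\end{equation}

Define the doubly truncated kernel
\[ \kappa^{i,j}_\ep(n,k)=\kappa_\ep(n,k)\,\chi_{\{n-k>\max\{i,j\}\}}. \]
If $r=n-k\ge1000$ and $i+j\le r$, then
\begin{equation}\label{e:move}
\abs{\kappa_\ep(n,k)-\kappa_\ep^{i,j}(n-j,k+i)}\lesssim\frac{\omega(i/r)+\omega(j/r)}r.
\end{equation}
Indeed, for $\max\{i,j\}\le r/10$ this is the smoothness of $K_\ep$. Otherwise, the right side is at least $1/(10r)$. The second term on the left then vanishes unless $r-i-j>r/10$, so both terms are $O(1/r)$.

Insert $\sum_{i,j}\alpha_i(\gamma)\alpha_j'(\gamma)=1$ in $\Sigma_{\mathrm{hard}}$, and replace the kernel by $\kappa^{i,j}_\ep(t(x_{r-j}),t(x_i))$. Call the result $\Sigma_{\mathrm{main}}$.

\begin{lemma}\label{l:error}
We have $|\Sigma_{\mathrm{hard}}-\Sigma_{\mathrm{main}}|\lesssim\Theta$.
\end{lemma}

\begin{proof}
By \eqref{e:short}, \eqref{e:alpha} and \eqref{e:move}, the difference is at most a constant times
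\[ \sum_{\gamma\cap E\neq\varnothing}|f(x_0)|\,W_\rho(\gamma)\,g(x_r)\,\frac{\omega(\tau/r)+\omega(\tau'/r)}r. \]
We estimate the term with $\tau$; the other is symmetric. For $y\in E$, let $b_\tau(y)$ be the sum of $|f(x_0)|W_\rho(\gamma)$ over the paths of length $\tau$ which end at $y$ and do not visit $E$ earlier. Cutting each path at its first visit to $E$, we write the term as
\[ \sum_{\tau\ge1}\sum_{y\in E}b_\tau(y)\sum_{l\ge0}\frac1{\tau+l}\,\omega\Bigl(\frac\tau{\tau+l}\Bigr)\,(\rho S')^lg(y). \]
The coefficients of the inner sum are nonincreasing in $l$, and they add up to at most $\omega(1)+\int_0^1\omega(u)\frac{du}u$. By \eqref{e:hopf} and summation by parts, the inner sum is $O(G(y))$. Finally, $\sum_\tau\ip{b_\tau}{G}$ is $\frac1h$ times the sum of $|f(x_0)|W_\rho(\gamma)g(x_r)$ over the paths which meet $E$. It is thus at most $\ip{|f|}G\lesssim\Theta$.
\end{proof}

\subsection{Testing along a path}\label{ss:path}
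Cut $\gamma$ at $x_i$ and $x_{r-j}$ into an initial piece, a middle piece $\beta$, and a final piece. The factor $\alpha_i$ depends only on the initial piece, and $\alpha_j'$ only on the final piece. If both are nonzero, no vertex outside $\beta$ lies in $E$. In that case $\gamma$ meets $E$ if and only if $\beta$ does. So we may sum over the two outer pieces freely. Put
\[ f_i(y)=\sum_{|\gamma|=i,\ x_i=y}f(x_0)W_\rho(\gamma)\alpha_i(\gamma),\qquad g_{j,\ep}(x)=\sum_{|\gamma|=j,\ x_0=x}\alpha_j'(\gamma)W_\rho(\gamma)g_\ep(x_j). \]
Since $z_{i+1}=\rho S((1-\pi_i)z_i)$, the first formula with $|f|$ in place of $f$ gives exactly $d_i$. Similarly, the second formula with $g$ in place of $g_\ep$ gives $d_j'$. Hence
\begin{equation}\label{e:bounded}
\sum_i|f_i|\le\lambda F,\qquad\sum_{j,\ep}|g_{j,\ep}|\le\lambda G.
\end{equation}
Writing $y$ and $x$ for the first and last vertices of $\beta$, we have
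\[ \Sigma_{\mathrm{main}}=\sum_{\beta\cap E\ne\varnothing}\ \sum_{i,j,\ep}f_i(y)\,W_\rho(\beta)\,g_{j,\ep}(x)\,\kappa^{i,j}_\ep\bigl(t(x),t(y)\bigr). \]

Next, give each path $\xi=(x_0,\dots,x_r)$ the mass $\Gamma(\xi)=h^{-2}|f(x_0)|W_\rho(\xi)g(x_r)$. By the definitions of $F$ and $G$, for every path $\beta$ from $y$ to $x$,
\begin{equation}\label{e:Gamma}
F(y)\,W_\rho(\beta)\,G(x)=\sum_{\xi\supset\beta}\Gamma(\xi).
\end{equation}
Summing this over the paths $\beta$ of length zero gives $\sum_\xi\Gamma(\xi)(|\xi|+1)=\nu(V)$. Moreover, by \eqref{e:Gamma},
\begin{equation}\label{e:main}
\Sigma_{\mathrm{main}}=\sum_\xi\Gamma(\xi)\sum_{\substack{\beta\subset\xi\\ \beta\cap E\neq\varnothing}}\ \sum_{i,j,\ep}\frac{f_i(y)}{F(y)}\,\frac{g_{j,\ep}(x)}{G(x)}\,\kappa^{i,j}_\ep\bigl(t(x),t(y)\bigr).
\end{equation}
For fixed $\xi$, the inner sum is a singular integral on the line, tested on bounded functions.

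\begin{lemma}\label{l:disc}
Let $I$ be an interval of integers. If $\sum_i|\phi_i|\le1$ and $\sum_{j,\ep}|\psi_{j,\ep}|\le1$ on $I$, where the sums are finite and $\ep\ge1000$, then
\[ \abs{\sum_{k,n\in I}\sum_{i,j,\ep}\phi_i(k)\,\psi_{j,\ep}(n)\,\kappa^{i,j}_\ep(n,k)}\lesssim\#I. \]
\end{lemma}

\begin{proof}
By convexity, we may assume that only one index $i=i(k)$ occurs for each $k$, and only one pair $(j(n),\ep(n))$ for each $n$. Extend all functions to be constant on the intervals $[k,k+1)$, and put $a=\max\{i,1\}$, $b=\max\{j,1\}$. The sum is then the integral in \eqref{e:test}, except that the truncation is imposed on $\lfloor t\rfloor-\lfloor s\rfloor$ instead of $t-s$. The kernel vanishes for $t-s\le1000$, so \eqref{e:annulus} controls the difference.
\end{proof}

Identify $\xi$ with its interval of times. The sum over the subpaths $\beta$ which meet $E$ equals the sum over all subpaths of $\xi$, minus the corresponding sums for the components of $\xi\setminus E$. These components are disjoint intervals. By \eqref{e:bounded} and Lemma \ref{l:disc}, the inner sum in \eqref{e:main} is $O(|\xi|+1)$. Thus
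\[ |\Sigma_{\mathrm{main}}|\lesssim\nu(V)\lesssim\Theta. \]
Together with Lemma \ref{l:error}, this proves \eqref{e:goal}, and hence Propositions \ref{p:step} and \ref{p:net}.

\subsection{Proof of Lemma \ref{l:test}}\label{ss:test}
The support, size and smoothness conditions are immediate for both families. For the second family, \eqref{e:test} follows by integrating in $s$. Let $K_\ep$ be the first family, and let $T_\ep$ be the operator on the line with kernel $K_\ep$.

Replace $b$ by $\max\{b,e\}$ and round $a$ and $b$ up to powers of $2$. By \eqref{e:annulus}, the integral in \eqref{e:test} is, up to $O(|I|)$,
\[ \sum_{k,l}\ip{T_{2^{\max\{k,l\}}}\phi_k}{\psi_l},\qquad\phi_k=\phi\chi_{\{a=2^k\}},\quad\psi_l=\psi\chi_{\{b=2^l\}}. \]
Let $\mathsf E_k$ be the averaging operator over the dyadic intervals of length $2^k$. Put $\Phi=\sum_k\mathsf E_k|\phi_k|$ and $\Psi=\sum_l\mathsf E_l|\psi_l|$. By duality and Doob's inequality,
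\[ \norm\Phi_2+\norm\Psi_2\lesssim|I|^{1/2}. \]

If $\ep\ge2^k$, then moving either variable by at most $2^k$ changes $K_\ep(t,s)$ by $O(D_k(t-s))$, where
\[ D_k(u)=\frac1{2^k+|u|}\,\omega\Bigl(\frac{2^k}{2^k+|u|}\Bigr). \]
This follows from the size condition when $|t-s|\le2^{k+2}$, and from smoothness otherwise. The function $D_k$ is radially nonincreasing and $\norm{D_k}_1\lesssim1$. Replacing each $\phi_k$ by $\mathsf E_k\phi_k$ therefore costs a constant times
\[ \sum_k\int|\phi_k|\,(D_k*|\psi|)\lesssim|I|. \]
After that, replacing each $\psi_l$ by $\mathsf E_l\psi_l$ costs a constant times
\[ \sum_l\int|\psi_l|\,(D_l*\Phi)\lesssim\int_IM\Phi\lesssim|I|. \]

If we could now replace the truncations by $T$, the sum would be $\ip{T\sum_k\mathsf E_k\phi_k}{\sum_l\mathsf E_l\psi_l}$, which is $O(|I|)$. It remains to estimate the effect of this replacement. For a dyadic interval $J$ of length $2^k$, the function $(T-T_{2^k})\chi_J$ is supported in $5J$. Its $L^2$ norm is $O(|J|^{1/2})$, since $T$ is bounded on $L^2$ and $|T_{2^k}\chi_J|\lesssim1$. So the terms with $l\le k$ contribute at most a constant times
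\[ \sum_k\sum_{|J|=2^k}\int_J|\phi_k|\cdot\Bigl(\frac1{|J|}\int_{5J}\Psi^2\Bigr)^{1/2}\lesssim\int_I\bigl(M(\Psi^2)\bigr)^{1/2}\lesssim|I|^{1/2}\norm\Psi_2\lesssim|I|. \]
Here we used Kolmogorov's inequality. The terms with $l>k$ are estimated in the same way, using $T'$ and $\Phi$. \qed

\section{The one-sided $A_2$ theorem along a semigroup}

\subsection{From networks to semigroups}\label{ss:approx}
Let $\Pi$ run through a sequence of finite families of disjoint subsets of $X$ of finite positive measure. Choose it so that the averaging operators $\mathsf E_\Pi$ over these sets tend strongly to the identity on the Lebesgue spaces with finite exponent. For $\delta>0$, let $\mathsf E$ be the averaging operator over the cells $[k\delta,(k+1)\delta)\times Y$, where $k\in\mathbb Z$ and $Y\in\Pi$. It vanishes outside the cells. The operator
\[ S=\mathsf E\,S_\delta\,\mathsf E \]
is given by a nonnegative matrix on $\mathbb Z\times\Pi$ which advances time by one step. Put
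\[ \widetilde N_h=\frac\delta h\sum_{4h/3\le r\delta\le5h/3}S^r,\qquad\widetilde L_h=\frac\delta h\sum_{h\le r\delta\le2h}S^r. \]
For fixed $\delta$, as $\Pi$ is refined, $S^r$ tends strongly to $S_{r\delta}$ composed with averaging over the time intervals. Letting $\delta\to0$ afterwards gives Riemann sums of a strongly continuous semigroup. In this iterated limit, $\widetilde N_h\to N_h$ and $\widetilde L_h\to L_h$ strongly on $L^q(Z)$, and their adjoints converge strongly on $L^{q'}(Z)$. If $P$ is sub-Markov, then all four converge strongly on $L^1(Z)$ as well.

\begin{proof}[Proof of Theorem \ref{thm:tech}]
By monotone convergence, we may restrict $\ep$ to a finite set, with least element $2\ep_1$. Linearizing the maximum, we must estimate $\sum_\ep\ip{\mathcal T_\ep f}{g_\ep}$, where $\sum_\ep|g_\ep|\le|g|$.

We first remove the short paths. Let $\zeta_k$ be independent variables, equal to $0$ or $1$ with equal probability. On the time block $[k\ep_1,(k+1)\ep_1)$, multiply $f$ by $\zeta_k$ and each $g_\ep$ by $(1-\zeta_k)(1-\zeta_{k-1})$. The kernels only connect blocks whose indices differ by at least $2$. So the expectation of the new form is $\frac18$ of the old one. It therefore suffices to estimate the new form, for which the averages are smaller. We keep the notation $f$ and $g_\ep$. Now, if $f(s)\neq0$, $g_\ep(t)\ne0$ and $s\le t$, then a whole block lies between $s$ and $t$.

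Take $\delta=\ep_1/n$ with $n\ge1000$, and rescale time by $\delta$. Apply Proposition \ref{p:net}, with the progression $\delta^{-1}\mathcal H$, to the cells in a bounded time interval containing the supports. The data are $\mathsf Ef$ and $\mathsf Eg_\ep$, the latter multiplied by the measure of the cell. Condition \eqref{e:short} holds by the previous paragraph, and we obtain
\[ |\Lambda(V)|\lesssim\int_Z\max_{h\in\mathcal H_0}(\widetilde N_h|f|)(\widetilde N_h'|g|). \]
Here $\mathcal H_0\subset\mathcal H$ is a finite set independent of $\delta$ and $\Pi$. Indeed, a scale contributes only if some path from $f$ to the $g_\ep$ has duration in $[\frac83h,\frac{10}3h]$, and these durations are bounded above and below.

The kernels $K_\ep$ are bounded and uniformly continuous. Hence $\Lambda(V)$ tends to $\sum_\ep\ip{\mathcal T_\ep f}{g_\ep}$ in the iterated limit. Each of the finitely many products on the right converges in $L^1(Z)$ to $(N_h|f|)(N_h'|g|)$. This completes the proof.
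\end{proof}

\subsection{Proof of Theorem \ref{thm:A2}}
On the line, one would now use a weighted maximal function. Because of the time lag, we use the following substitute, which is proved in Section \ref{s:carleson}. It requires no $A_p$ condition.

\begin{proposition}\label{p:carleson}
Let $P$ be sub-Markov and let $w$ be bounded above and away from zero. Put $\sigma=w^{1-p'}$, $\sigma_h=L_h\sigma$ and $w_h=L_h'w$. Then for nonnegative test functions $f$,
\begin{equation}\label{e:carleson}
\int_Z\sup_{h\in\mathcal H}\,\min\bigl\{\sigma_h,\ \sigma+w_h^{1-p'}\bigr\}\Bigl(\frac{N_hf}{\sigma_h}\Bigr)^p\lesssim\int_Zf^pw.
\end{equation}
The term of scale $h$ is taken to be zero where $N_hf=0$.
\end{proposition}

Let $Q=1+[w]_{\Apup(P)}$. We first reduce to weights bounded above and away from zero. Put $w^{(n)}=\min\{\max\{w,\frac1n\},n\}$ and $\sigma=w^{1-p'}$. Since $L_h1\le1$ and $L_h'1\le1$,
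\[ L_h'w^{(n)}\le\min\{L_h'w+\tfrac1n,\,n\},\qquad\bigl(L_h(w^{(n)})^{1-p'}\bigr)^{p-1}\lesssim\min\{(L_h\sigma)^{p-1}+\tfrac1n,\,n\}. \]
The product of the two minima is at most $2$ if $L_h'w$ or $(L_h\sigma)^{p-1}$ is at most $\frac1n$. Otherwise it is at most $4Q$. Thus $[w^{(n)}]_{\Apup(P)}\lesssim Q$, and by Fatou's lemma we may replace $w$ by $w^{(n)}$.

Let $f,g\ge0$ be test functions. At a point where $(N_hf)(N_h'g)>0$, both $\sigma_h$ and $w_h$ are positive, and we put
\[ a=\min\Bigl\{1,\frac{\sigma+w_h^{1-p'}}{\sigma_h}\Bigr\},\qquad b=\min\Bigl\{1,\frac{w+\sigma_h^{1-p}}{w_h}\Bigr\}, \]
\[ \Psi_h=a\,(N_hf)^p\sigma_h^{1-p},\qquad\Psi_h'=b\,(N_h'g)^{p'}w_h^{1-p'}. \]
At other points, put $\Psi_h=\Psi_h'=0$. We apply Proposition \ref{p:carleson} once as stated, and once to the adjoint semigroup with time reversed, the exponent $p'$ and the weight $\sigma$. This gives
\begin{equation}\label{e:Psi}
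\int_Z\sup_{h\in\mathcal H}\Psi_h\lesssim\int_Zf^pw,\qquad\int_Z\sup_{h\in\mathcal H}\Psi_h'\lesssim\int_Zg^{p'}\sigma.
\end{equation}

We claim that $a^{p-1}b\ge1/Q$. Since $w_h\sigma_h^{p-1}\le Q$, each of $a^{p-1}$ and $b$ is at least $1/Q$. This settles the claim if $a=1$ or $b=1$. Otherwise,
\[ a^{p-1}b\ge\frac{\sigma^{p-1}w}{\sigma_h^{p-1}w_h}\ge\frac1Q. \]
Let $\vartheta=\max\{p,p'\}-1$. As $a,b\le1$, it follows that $ab^{p-1}\ge(a^{p-1}b)^\vartheta\ge Q^{-\vartheta}$. Consequently,
\[ (N_hf)(N_h'g)=\Bigl(\frac{w_h\sigma_h^{p-1}}{ab^{p-1}}\Bigr)^{1/p}\Psi_h^{1/p}(\Psi_h')^{1/p'}\le Q^{\max\{1,\frac1{p-1}\}}\,\Psi_h^{1/p}(\Psi_h')^{1/p'}. \]
Theorem \ref{thm:A2} now follows from \eqref{e:sparseN}, H\"older's inequality, \eqref{e:Psi}, and duality. \qed

\subsection{Proof of Corollary \ref{c:calc}}
Let $k(r)=\frac1{2\pi i}\int e^{rz}m(z)\,dz$ for $r>0$, where the integral runs upward along the boundary of $\Sigma_{\theta'}$ and $\frac\pi2<\theta'<\theta$. It is standard (see \cite[Section 3.3]{Haase}) that $k\in L^1(0,\infty)$, that $m$ is its Laplace transform, and that
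\[ m(A)=\int_0^\infty k(r)P_r\,dr. \]
The contour integral gives $r|k(r)|+r^2|k'(r)|\le C_\theta\norm m_\infty$. By Plancherel's theorem, convolution with $k$ has norm at most $\norm m_\infty$ on $L^2(\R)$. So it is an upward-mapping CZO with constants at most $C_\theta\norm m_\infty$.

Following Calder\'on \cite{Cal}, apply Theorem \ref{thm:sparse} to $\chi_{[0,n]}\otimes f$ and $\chi_{[0,n]}\otimes g$. The integrand on the right of \eqref{e:sparse} vanishes for $t\notin[0,n]$, and is bounded by its stationary version for $t\in[0,n]$. Therefore
\[ \frac1n\int_\ep^n\int_X\abs{\int_\ep^tk(r)P_rf\,dr}\,|g|\,dt\le C_\theta\norm m_\infty\int_X\sup_{h>0}\,(L_h|f|)(L_h'|g|). \]
Letting $n\to\infty$ and $\ep\to0$ proves \eqref{e:calc}. The criterion for the calculus follows from H\"older's inequality, since $L_h|f|$ is at most twice the maximal ergodic function of $f$. The weighted estimate follows from Theorem \ref{thm:A2} by the same argument and Fatou's lemma. \qed

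\subsection{Dominated semigroups}
Theorems \ref{thm:A2} and \ref{thm:sparse} remain true with $T_*^R$ on the left, for any strongly continuous semigroup $R$ satisfying $|R_rf|\le P_r|f|$. The averages and the weights are still defined by $P$. This covers, for example, magnetic Schr\"odinger semigroups dominated by the heat semigroup.

To see this, note that the network for $R$ is obtained by multiplying each entry of $S$ by a number of modulus at most one. The errors in Sections \ref{ss:long} and \ref{ss:move} were estimated by absolute values, and \eqref{e:bounded} is unchanged. In \eqref{e:main}, each $\beta$ acquires the product of the numbers on its edges. For fixed $\xi$, the sum is affine in each of these numbers, so we may assume that they are unimodular. The product along $\beta$ is then a unimodular function of $y$ times a unimodular function of $x$, and Lemma \ref{l:disc} applies as before.

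\section{Carleson embedding with a time lag}\label{s:carleson}

It remains to prove Proposition \ref{p:carleson}. We use the convex function $B(u,v)=u^pv^{1-p}$, with $B(0,0)=0$, as in the Bellman function proof of the Carleson embedding theorem \cite{NTV}. The term $w_h^{1-p'}$ plays the role of the one-sided minimal function of \cite{CNO}.

\subsection{Reduction to a Markov chain}
Since $(19/17)^{42}>100$, the set $\mathcal H$ is a union of $42$ progressions with ratio at least $100$. By monotone convergence, it suffices to treat finitely many scales $h_1<h_2<\cdots$ with $h_{j+1}\ge100h_j$.

We claim that it also suffices to prove \eqref{e:carleson} for the approximations of Section \ref{ss:approx}, with the data $\mathsf Ef$, $\mathsf E\sigma$ and $(\mathsf E\sigma)^{1-p}$ on the cells. By H\"older's inequality, the right side is then at most $\int f^p\sigma^{1-p}=\int f^pw$. For the left side, choose a diagonal sequence along which the finitely many operators $\widetilde N_h$, $\widetilde L_h$ and $\widetilde L_h'$ converge strongly on $L^1$. Suppose that $\phi_n\to\phi$ boundedly and locally in measure. For sets $Y_0,Y\subset Z$ of finite measure,
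\[ \int_{Y_0}|\widetilde L_h\phi_n-L_h\phi|\le\bigl\Vert\widetilde L_h(\phi_n\chi_Y)-L_h(\phi\chi_Y)\bigr\Vert_1+C\int_{Z\setminus Y}\bigl(\widetilde L_h'\chi_{Y_0}+L_h'\chi_{Y_0}\bigr). \]
The first term tends to zero, and the limit of the second is small if $Y$ is large. So $\widetilde L_h\phi_n\to L_h\phi$ locally in measure, and the same holds for the adjoints. Thus every function in \eqref{e:carleson} converges locally in measure. The term of scale $h$ is a continuous function of them where $N_hf>0$, and Fatou's lemma proves the claim.

We rescale time by $\delta$ and drop the tildes. Now $V=\mathbb Z\times\Pi$ carries the measure $\mu$ of the cells, and $S'$ is the adjoint of $S$ with respect to $\mu$. We have $S1\le1$ and $S'1\le1$, the function $f\ge0$ is finitely supported, $\sigma^{p-1}w=1$, and we may assume $h_1\ge100$.

Let $(X_r)$ and $(Y_r)$ be the forward and backward Markov chains, possibly killed, defined by
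\[ \mathbb E_x\phi(X_r)=(S')^r\phi(x),\qquad\mathbb E_y\phi(Y_r)=S^r\phi(y). \]
All functions are set to zero after killing. For a path from $x$ to $y$, its forward probability times $\mu(x)$ equals its backward probability times $\mu(y)$.

Choose disjoint finite sets $E_j$ on which the maximum in \eqref{e:carleson} is attained at $h_j$, and put
\[ \lambda_j=\chi_{E_j}\min\bigl\{\sigma_{h_j},\ \sigma+w_{h_j}^{1-p'}\bigr\}. \]
We must show that
\begin{equation}\label{e:cargoal}
\sum_j\int\lambda_j\Bigl(\frac{N_{h_j}f}{\sigma_{h_j}}\Bigr)^pd\mu\lesssim\int B(f,\sigma)\,d\mu.
\end{equation}

\subsection{Transport of the Carleson measure}
Append one more scale, equal to $100$ times the largest. Let $R_j$ be the mean of $S^r$ over the integers $r\in[1.2h_j,1.8h_j]$. The number of these integers is between $h_j/2$ and $h_j$. Since $1.8\sum_{i<j}h_i\le0.02h_j$, we have
\begin{equation}\label{e:R}
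N_{h_j}\le R_j\cdots R_1,
\end{equation}
and, for $i\le j$,
\begin{equation}\label{e:R2}
R_j\cdots R_i=\sum_{1.2h_j\le r\le1.82h_j}\beta_rS^r\qquad\text{with}\quad 0\le\beta_r\le2/h_j.
\end{equation}

For the forward chain started at $x$, let $\mathcal A_j$ be the event
\[ \frac1{h_j}\sum_{h_j\le r\le2h_j}w(X_r)\le2w_{h_j}(x). \]
The left side has expectation $w_{h_j}(x)$, so $\mathbb P_x(\mathcal A_j)\ge\frac12$. Suppose that $\mathcal A_j$ occurs and that the chain survives through these times. Since $w=\sigma^{1-p}$, the inequality between power means gives
\begin{equation}\label{e:minimal}
\lambda_j(x)\lesssim\sigma(x)+\Bigl(\frac1{h_j}\sum_{h_j\le r\le2h_j}\sigma(X_r)^{1/2}\Bigr)^2.
\end{equation}

We send the mass $\lambda_j$ forward along the paths in $\mathcal A_j$. Let $\mathbf r$ be uniformly distributed on the integers in $[1.2h_{j+1},1.8h_{j+1}]$, independently of the chain, and define $\eta_j$ by
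\[ \int\eta_j\,\phi\,d\mu=\int\lambda_j(x)\,\mathbb E_x\bigl[\chi_{\mathcal A_j}\phi(X_{\mathbf r})\bigr]\,d\mu(x)\qquad\text{for all }\phi\ge0. \]
Then put
\[ f^{(j)}=R_j\cdots R_1f,\qquad\sigma^{(1)}=R_1\sigma,\qquad\sigma^{(j+1)}=R_{j+1}\sigma^{(j)}+\eta_j. \]
The next lemma is the Carleson condition.

\begin{lemma}\label{l:pack}
We have $\sigma^{(j)}\lesssim\sigma_{h_j}$ for all $j$.
\end{lemma}

\begin{proof}
Write
\[ \sigma^{(j)}=R_j\cdots R_1\sigma+\sum_{i<j}R_j\cdots R_{i+2}\,\eta_i, \]
where an empty product is the identity. By \eqref{e:R2}, the first term is at most $2\sigma_{h_j}$.

We evaluate the other terms at $y$ by reversing the paths. The event $\mathcal A_i$ is determined by the first $2h_i$ steps. By \eqref{e:R2} for the product $R_j\cdots R_{i+1}$, the $i$-th term is at most
\[ \frac2{h_j}\,\mathbb E_y\sum_{1.2h_j\le r\le1.82h_j}\lambda_i(Y_r)\,\chi_{\mathcal A_i}(Y_r,Y_{r-1},\dots). \]
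Let $v_r=\sigma(Y_r)^{1/2}$ for $h_j\le r\le2h_j$, and $v_r=0$ otherwise. Since $2h_i\le0.02h_j$, all the times involved lie in $[h_j,2h_j]$. By \eqref{e:minimal}, the summand is therefore $O((Mv)_r^2)$. For each $r$, it is nonzero for at most one $i$, because the sets $E_i$ are disjoint. The maximal theorem on $\ell^2(\mathbb Z)$ bounds the sum over $i$ by a constant times
\[ \frac1{h_j}\,\mathbb E_y\sum_r(Mv)_r^2\lesssim\frac1{h_j}\,\mathbb E_y\sum_{h_j\le r\le2h_j}\sigma(Y_r)=\sigma_{h_j}(y).\qedhere \]
\end{proof}

\subsection{Proof of Proposition \ref{p:carleson}}
Put $\mathcal I_j=\int B(f^{(j)},\sigma^{(j)})\,d\mu$. On the space of starting points $x$, forward paths and times $\mathbf r$, consider the two densities
\[ f^{(j)}(x)\qquad\text{and}\qquad\sigma^{(j)}(x)+\lambda_j(x)\chi_{\mathcal A_j}. \]
Discard the killed paths and push both densities forward to $X_{\mathbf r}$. The results are $f^{(j+1)}$ and $\sigma^{(j+1)}$. H\"older's inequality says that $B(\int u,\int v)\le\int B(u,v)$. Applying it on each fiber, we find
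\[ \mathcal I_{j+1}\le\int\mathbb E_x\,B\bigl(f^{(j)}(x),\ \sigma^{(j)}(x)+\lambda_j(x)\chi_{\mathcal A_j}\bigr)\,d\mu(x). \]
In the same way, $\mathcal I_1\le\int B(f,\sigma)\,d\mu$.

Now $B(u,v)-B(u,v+\lambda)\ge(p-1)\lambda u^p(v+\lambda)^{-p}$, and $\mathbb P_x(\mathcal A_j)\ge\frac12$. Hence
\[ \mathcal I_j-\mathcal I_{j+1}\ge\frac{p-1}2\int\lambda_j\Bigl(\frac{f^{(j)}}{\sigma^{(j)}+\lambda_j}\Bigr)^pd\mu\gtrsim\int\lambda_j\Bigl(\frac{N_{h_j}f}{\sigma_{h_j}}\Bigr)^pd\mu. \]
The last step uses \eqref{e:R}, Lemma \ref{l:pack}, and $\lambda_j\le\sigma_{h_j}$. Summing over $j$ gives \eqref{e:cargoal}. This proves Proposition \ref{p:carleson} and completes the proof of Theorem \ref{thm:A2}. \qed

\end{document}
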